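# One-Pass Rewriting Games for Active XML: Undecidability and the Absence of Optimal Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *context-free game*, one player selects function symbols in a string and her opponent replaces them. She wins by reaching a regular target language. These games model the safe rewriting of Active XML documents. If the document arrives as a stream, she needs a *one-pass* strategy, which sees nothing to the right of the current symbol.

We show that one-pass rewriting is undecidable, even for one fixed game with finitely many rules. We also construct a game without any undominated one-pass strategy, which answers a question of Coester, Schwentick and Schuster. It is undecidable whether a game has a dominant or an undominated strategy. On the positive side, every regular set of inputs that some one-pass strategy wins is also won by a finite automaton with bounded replay. The winning problem is therefore complete for the recursively enumerable sets.

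## 1 Introduction

#### Scientific context

An *Active XML* document contains calls to external services next to ordinary data. Before it is sent, some of these calls may have to be invoked so that the document fits a given schema, whatever the services return [8]. Muscholl, Schwentick and Segoufin [10] turned this *safe rewriting problem* into a game on strings. Juliet decides which function symbols to call, Romeo chooses the results, and Juliet tries to reach a regular target language.

The winner of such a game cannot be computed in general. The standard remedy is to make Juliet work from left to right. The problem then becomes decidable, the set of inputs she can win is regular, and a single strategy wins on all of them [10, 1].

Schuster [12] extended these games to services whose results depend on their parameters. Most of the resulting problems are very hard or undecidable, and he singled out the search for suitable restrictions, on services and on strategies, as a main challenge.

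One restriction is dictated by streaming applications. A left-to-right strategy may inspect the whole remaining string. A *one-pass* strategy, introduced by Abiteboul, Milo and Benjelloun [1], must decide on each symbol before it sees the next one.

Such a strategy may have to sacrifice some inputs for others. With the rule $a\to b$ and the target $\{ab,bc\}$, Juliet can win on $ab$ and she can win on $ac$, but no one-pass strategy wins on both [1]. The natural notion of optimality is therefore that of an *undominated* strategy, whose set of won inputs cannot be enlarged. Coester, Schwentick and Schuster [5] proved that undominated strategies exist in several classes of games, and left open whether they always do.

#### Contributions

We answer this question and classify the one-pass winning problem. All negative results hold for games with finitely many rules, no empty replacements and no parameters.

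- **One-pass rewriting is undecidable.** Every recursively enumerable (r.e.) set of numbers is, up to a simple encoding, the set of winnable inputs of a suitable shape in some game (Theorem 5).
- **Finite memory suffices.** If some one-pass strategy wins on a regular set of inputs, then so does a finite automaton whose calls have bounded nesting depth (Theorem 6). This holds for arbitrary regular replacement languages.
- **Optimal strategies need not exist.** In an explicit game, every one-pass strategy can be strictly improved (Theorem 8).
- **Their existence is undecidable.** This holds for undominated strategies and for dominant ones, which win on all winnable inputs (Theorem 9).

| | Left-to-right [10, 1] | One-pass |
|---|---|---|
| Winning problem | decidable | r.e.-complete |
| Winnable inputs of a fixed game | regular | can be r.e.-complete |
| Optimal strategies | a dominant one exists | there may be no undominated one |
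| Existence of optimal strategies | trivial | undecidable |

*Table 1: Summary of results. The last column is proved in this paper.*

The negative results have a common source. Juliet sees where a service result begins, but not where it ends. We show that Romeo can use these invisible boundaries to hide a run of a weighted automaton from her.

#### Related Work

The closest work is [5]. It obtains undominated strategies from a semantic condition, the *bounded depth property*, and regular undominated strategies for games with prefix-free replacement languages. It also determines the complexity of several problems about regular strategies. We know of no earlier result on the decidability of the general one-pass winning problem. Left-to-right strategies are studied further in [4], and on nested words in [13, 12].

Pushdown games with imperfect information are undecidable in general [3]. The games considered here are much more limited, since Juliet herself makes every push and no hidden control state is passed between stack entries.

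We use three known ideas. The encoding of counter machines by weighted automata follows the proof of Krob's theorem [7] given by Almagor, Boker and Kupferman [2]. Our upper bound starts from Reif's knowledge construction [11]. Its compactness step is akin to Gimbert's analysis of exploration games [6].

#### Organisation

Section 2 contains the basic definitions. Section 3 shows how one-pass games simulate weighted automata. Section 4 treats the winning problem and Section 5 treats optimal strategies. We conclude in Section 6. Complete proofs are given in the appendix.

## 2 Preliminaries

We write $\mathbb N=\{0,1,2,\dots\}$ and denote the empty string by $\epsilon$. Our games and strategies are those of [5].

#### Context-free games

A *game* $G$ consists of an alphabet $\Sigma$, a set $\Gamma\subseteq\Sigma$ of *function symbols*, a non-empty regular *replacement language* $L_f\subseteq\Sigma^+$ for each $f\in\Gamma$, and a regular *target language* $T\subseteq\Sigma^*$. The game is *finite* if every $L_f$ is finite. We then write $f\to y_1\mid\dots\mid y_n$.

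A configuration $(\alpha,v)$ consists of a *history* $\alpha$ over $\Sigma\cup\{\hat f\mid f\in\Gamma\}$ and a *remaining string* $v\in\Sigma^*$. A play on the input $w$ starts in $(\epsilon,w)$. In a configuration $(\alpha,av)$, Juliet has up to two options.

- She may *read* $a$, which leads to $(\alpha a,v)$.
- If $a\in\Gamma$, she may *call* $a$. Romeo then picks an *answer* $y\in L_a$, which leads to $(\alpha\hat a,yv)$.

The play ends when the remaining string is empty. Its *final string* consists of the symbols that were read. Juliet wins if the play ends and its final string belongs to $T$.

Input symbols have depth $0$. The symbols in the answer to a call on a symbol of depth $i$ have depth $i+1$. The *Call depth* of a play is the supremum of these depths. Bounding it corresponds to bounded replay in [12].

#### Strategies

A *(one-pass) strategy* $\sigma$ maps each history $\alpha$ and current symbol $a\in\Gamma$ to Read or Call. It is *regular* if $\{\alpha a\mid\sigma(\alpha,a)=\text{Call}\}$ is a regular language.

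Let $W(\sigma)$ be the set of inputs on which Juliet wins every play that follows $\sigma$. We say that $\sigma$ *wins on* a set $K$ if $K\subseteq W(\sigma)$. An input is *winnable* if some strategy wins on it.

A strategy $\sigma$ is *dominant* if $W(\sigma)$ contains all winnable inputs. It is *undominated* if no strategy $\sigma'$ satisfies $W(\sigma)\subsetneq W(\sigma')$.

Every non-empty history shows the first input symbol. A strategy can therefore be changed on the inputs with a given first symbol without affecting any other input.

#### Algorithmic problems

Our main problem is the following.

> **OnePassWin**
> *Given:* A game $G$ and a string $w$.
> *Question:* Is $w$ winnable in $G$ by a one-pass strategy?

We also ask whether a given game has a dominant strategy, and whether it has an undominated one.

## 3 Weighted Automata in One-Pass Games

This section provides the construction behind all our negative results. We use weighted automata that assign an interval to each word.

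**Definition 1.** An *interval automaton* $\mathcal A$ is a nondeterministic finite automaton over an alphabet $\Delta$, with integer weights on its transitions and two sets $P_{\rm lo},P_{\rm hi}$ of final states. Runs start in an initial state, and the weight of a run is the sum of its transition weights. For $u\in\Delta^+$, we define:

- $\mathrm{lo}(u)$ as the largest weight of a run on $u$ ending in $P_{\rm lo}$, or $-\infty$ if there is none;
- $\mathrm{hi}(u)$ as the smallest weight of a run on $u$ ending in $P_{\rm hi}$, or $+\infty$ if there is none;
- $I(u)=\{k\in\mathbb N\mid \mathrm{lo}(u)<k<\mathrm{hi}(u)\}$.

We assume that $\Delta=\{0,\dots,m\}$ and that the states are $1,\dots,r$. A transition from $p$ to $p'$ with label $a$ and weight $\mu$ is written $(p,a,\mu,p')$. By adding two fresh non-final states, we can ensure the following without changing any $I(u)$.

- State $1$ is the only initial state, and it has no incoming transitions.
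- The transitions involving state $r$ are exactly $(1,a,0,r)$ and $(r,a,0,r)$ for $a\in\Delta$.

Every non-empty word thus has exactly one run ending in $r$, and this run has weight $0$. Let $B$ be the largest absolute value of a weight.

**Definition 2.** The game $G_{\mathcal A}$ has the function symbols $s,z,x,q,b$. Its other symbols are $\circ,\dagger,d_0,d_1,d_2,c_1,\dots,c_r$ and the letters of $\Delta$. For a state $p$, let

$$C=c_1\cdots c_r\,b,\qquad C_{<p}=c_1\cdots c_{p-1},\qquad C_{\ge p}=c_p\cdots c_r\,b .$$

The rules are $z\to\circ$, $\;q\to\circ$, $\;b\to\circ$ and

$$
\begin{aligned}
x&\to q^m\,a\,x\;C_{\ge p}\,C^{B+\mu}\,C_{<p'} &&\text{for each transition }(p,a,\mu,p'),\\
s&\to z\,x\,C_{\ge p}\,d_0 &&\text{for each }p\in P_{\rm lo},\\
s&\to z\,x\,C_{\ge p}\,d_2 &&\text{for each }p\in P_{\rm hi},\\
s&\to z\,x\,C_{\ge r}\;\mid\;z\,\dagger .
\end{aligned}
$$

Let $U$ be the set of strings $ya$ where $a\in\Delta$ and $y\in\{q,\circ\}^m$ contains exactly $a$ occurrences of $\circ$. A *block* is one of the strings $c_1\cdots c_r b$ and $c_1\cdots c_r\circ$. Let $Y_0$, $Y_1$ and $Y_2$ be the sets of concatenations of blocks with no, exactly one, and at least two occurrences of $\circ$, respectively.

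The target language is $T=\{\circ\}\cup(z\Sigma^+\setminus\mathit{Bad})$, where

$$\mathit{Bad}=z\,{\dagger}\,(\Sigma^*\setminus C^*d_1)\;\cup\;z\,x\,\Sigma^*\;\cup\;\bigcup_{i\ne j}z\,U^+x\,Y_j\,d_i\,\Sigma^* .$$

Finally, let $w_k=s\,C^k d_1$ for $k\in\mathbb N$.

A play on $w_k$ has two phases. In the first, Juliet spells a word by calling $x$ repeatedly. She chooses each letter by calling the corresponding number of symbols $q$. Each answer to $x$ also contains a transition, encoded in the part after $x$, which we call its *tail*. The tails pile up unseen.

The second phase starts when Juliet reads $x$. If the hidden transitions form a run, their tails merge into a power of $C$. This string does not show where one tail ends and the next begins, and the weight of the run affects only its length. Juliet must have called $b$ never if $d_0$ follows, once if $d_1$ follows, and at least twice if $d_2$ follows. She can meet all three demands only if the possible lengths come in the right order.

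**Proposition 3.** *For every interval automaton $\mathcal A$, the finite game $G_{\mathcal A}$ has the following properties.*

*(a) Every winnable input that starts with $s$ is of the form $w_k$.*

*(b) For non-empty $S\subseteq\mathbb N$, some strategy wins on $\{w_k\mid k\in S\}$ if and only if $S\subseteq I(u)$ for some $u\in\Delta^+$.*

*(c) If no input starting with $s$ is winnable, then $G_{\mathcal A}$ has a regular undominated strategy.*

**Example 4.** Let $\mathcal A$ have one letter $0$ and one state, which is initial and has a loop of weight $1$. Let this state belong to $P_{\rm hi}$, and let $P_{\rm lo}=\emptyset$. Then $I(0^n)=\{0,\dots,n-1\}$. After adding the two fresh states, we have $C=c_1c_2c_3b$ and

$$
\begin{aligned}
x&\to 0\,x\,C^3c_1\mid 0\,x\,c_2c_3b\,C^2c_1\mid 0\,x\,C^2c_1c_2\mid 0\,x\,c_3b\,C\,c_1c_2,\\
s&\to z\,x\,c_2c_3b\,d_2\mid z\,x\,c_3b\mid z\,\dagger .
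\end{aligned}
$$

Suppose that Juliet calls $x$ exactly $n$ times on the input $w_k$. Romeo can then arrange for her to see either $C^{3n+1}d_2$ or $C^{2n+1+k}d_1$ next. She can be prepared for both exactly if $k<n$.

## 4 The Winning Problem

An interval automaton can check a computation of a counter machine, with each run looking for one error. Together with Proposition 3, this gives the lower bound.

**Theorem 5.** *For every recursively enumerable set $E\subseteq\mathbb N$, there is an interval automaton $\mathcal A$ such that $w_k$ is winnable in $G_{\mathcal A}$ if and only if $k\in E$.*

The upper bound is not immediate. Romeo may have infinitely many answers to a call, so the plays of a winning strategy can be arbitrarily long and arbitrarily deeply nested. We show that Juliet never needs unbounded nesting, as long as the set of inputs is regular.

**Theorem 6.** *Let $G$ be a game and $K$ a regular set of inputs.*

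*(a) If some strategy wins on $K$, then there are a number $d$ and a regular strategy that wins on $K$ and whose plays on $K$ have Call depth at most $d$.*

*(b) Given $G$, $K$ and $d$, it is decidable whether some strategy wins on $K$ with Call depth at most $d$.*

The proof tracks the set of stacks of unfinished answers that are consistent with Juliet's observations. If she cannot bound their height, Romeo can make her lose or prevent this set from ever repeating. In the second case, we splice parts of different stacks' runs into one infinite play.

**Corollary 7.** *OnePassWin is r.e.-complete, and it remains so for one fixed finite game. In that game, no computable function of the input length bounds the Call depth needed to win.*

## 5 Optimal Strategies

In Example 4, every additional call of $x$ allows Juliet to win on one more input. She cannot call $x$ forever, so she has no best choice.

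**Theorem 8.** *The finite game of Example 4 has no undominated strategy.*

By [5], every game with the bounded depth property has an undominated strategy. Our game therefore lacks that property. The existence of such a game was the second question left open in the introduction of [5].

It is also impossible to recognise the games that do have optimal strategies.

**Theorem 9.** *It is undecidable whether a given finite game has*

*(a) an undominated strategy,*

*(b) a dominant strategy.*

*Both problems remain undecidable if the strategy is required to be regular.*

## 6 Conclusion

Restricting Juliet to one pass makes safe rewriting undecidable, even without the parameter dependence that causes undecidability in [12]. It also destroys the guarantee that an optimal strategy exists. Winning strategies for a given input can nevertheless always be taken to be finite automata, and they can be found by searching through increasing Call depths.

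Our construction needs both unbounded replay and invisible ends of service results. Bounding replay restores decidability by Theorem 6(b). Marking the end of each result makes the replacement languages prefix-free, which restores optimal strategies by [5].

We leave open whether every game with a dominant strategy has a regular dominant one. By Theorem 6(a), it would suffice to show that the winnable inputs of such a game form a regular language.

## A Appendix

### Proofs for Section 3

**Proposition 3 (restated).** *(a) Every winnable input of $G_{\mathcal A}$ that starts with $s$ is of the form $w_k$. (b) For non-empty $S\subseteq\mathbb N$, some strategy wins on $\{w_k\mid k\in S\}$ if and only if $S\subseteq I(u)$ for some $u\in\Delta^+$. (c) If no input starting with $s$ is winnable, then $G_{\mathcal A}$ has a regular undominated strategy.*

*Proof.* A strategy that wins on an input $sv$ must call $s$, since no string in $T$ starts with $s$. It must then read $z$, since otherwise the final string starts with $\circ$ and has length at least $2$.

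**(a)** Let Romeo answer $z\dagger$. The final string is then $z{\dagger}v'$, and it must satisfy $v'\in C^*d_1$. Every answer starts with $\circ$, $q$, $z$ or a letter of $\Delta$, and calling $q$ or $z$ yields $\circ$. A call inside $v$ would therefore leave a symbol in $v'$ that does not occur in $Cd_1$. Hence $v=v'\in C^*d_1$.

**(b)** We start with a computation used in both directions. Let $1=p_0,p_1,\dots,p_n$ be a run with transition weights $\mu_1,\dots,\mu_n$ and total weight $\mu$. Put $\beta=n(B+1)+1$. Since $C_{\ge1}=C$ and $C_{<p}C_{\ge p}=C$, the tails of its transitions satisfy

$$\Big(\prod_{i=1}^n C_{\ge p_{i-1}}\,C^{B+\mu_i}\,C_{<p_i}\Big)\,C_{\ge p_n}=C^{\beta+\mu}. \tag{1}$$

*Only if.* Let $\sigma$ win on $w_k$ for all $k\in S$. Romeo answers the call of $s$ with a string starting with $zx$.

Whenever Juliet calls $x$, the next symbols are $q^m$, whatever Romeo answers. Her history thus determines the number $a$ of these symbols that she will call. Romeo answers with the rule of some transition labelled $a$. Such a rule exists because of the loops on state $r$. After the symbols $q$, Juliet sees $a$ and then another $x$.

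She cannot call $x$ forever, since the play would be infinite. So she reads $x$ after $n$ such rounds, and $n\ge1$ because $zx\Sigma^*\subseteq\mathit{Bad}$. Let $a_n,\dots,a_1$ be the letters in the order in which they were chosen, and let $u=a_1\cdots a_n$.

The history up to this point does not depend on $k$. Nor does it depend on which answer starting with $zx$ Romeo gave, or on which transitions with these labels he used. Let $N(j)$ be the number of calls that $\sigma$ makes on the next $j$ copies of $C$, if the remaining string starts with $C^j$. The function $N$ is non-decreasing.

Take any run on $u$, and let Romeo use its $i$-th transition in the round of $a_i$. The tail added last is seen first, so the tails appear in the order of the run. By (1), Romeo can make the remaining string

- start with $C^{\beta+\mu}d_0$, if the run has weight $\mu$ and ends in $P_{\rm lo}$;
- start with $C^{\beta+\mu}d_2$, if the run has weight $\mu$ and ends in $P_{\rm hi}$;
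- equal $C^{\beta+k}d_1$, if it is the run ending in $r$.

Since $\sigma$ avoids $\mathit{Bad}$, these cases give $N(\beta+\mu)=0$, $\;N(\beta+\mu)\ge2$ and $N(\beta+k)=1$, respectively. By monotonicity, $\mu<k$ in the first case and $\mu>k$ in the second. Hence $k\in I(u)$ for every $k\in S$.

*If.* Let $S\subseteq I(u)$ with $u=a_1\cdots a_n$. Put $j_1=\beta+\min S$ and $j_2=\beta+\mathrm{hi}(u)$, so that $1\le j_1<j_2\le\infty$. Juliet uses the following regular strategy.

1. She calls $s$ and reads $z$. If the next symbol is $\dagger$, she reads everything that remains.
2. For $i=n,\dots,1$, she calls $x$, calls the first $a_i$ symbols $q$ and reads the others. If the following letter of $\Delta$ is not $a_i$, she reads everything that remains.
3. She reads $x$. After that, she calls the $j_1$-th and the $j_2$-th occurrence of $b$, if they exist, and reads all other symbols.

She makes a bounded number of calls, so every play ends, with a final string in $z\Sigma^+$.

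Suppose that a play on $w_k$, with $k\in S$, has its final string in $\mathit{Bad}$. The first two parts of $\mathit{Bad}$ are excluded by steps 1 and 2. So the string lies in $zU^+xY_jd_i\Sigma^*$ for some $i\neq j$. The strings in $U$ have length $m+1$ and contain no $x$. It follows that, in each round of step 2, Romeo used a transition with the label that Juliet chose.

No symbol $d_0,d_1,d_2$ occurs in the tails or in the factor $C_{\ge p}$ of the answer to $s$. All of these therefore belong to the concatenation of blocks in $Y_j$. Such a concatenation starts with $c_1$, and a block that starts with $C_{<p}$ continues with $c_p$. Hence Romeo's transitions form a run on $u$ from state $1$ to the state used in his answer to $s$. Let $\mu$ be its weight. We count the blocks before $d_i$ using (1).

- If $i=0$, there are $\beta+\mu\le\beta+\mathrm{lo}(u)<j_1$ blocks, so $j=0$.
- If $i=1$, there are $\beta+k$ blocks and $j_1\le\beta+k<j_2$, so $j=1$.
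- If $i=2$, there are $\beta+\mu\ge j_2$ blocks, so $j=2$.

Each case contradicts $i\ne j$.

**(c)** Let $\sigma_0$ call the first input symbol if it is $z$, $q$ or $b$, and read everything else. This regular strategy wins on the four one-letter inputs $\circ,z,q,b$.

Let $\sigma$ be any strategy that wins on these four inputs. As $z\notin T$, it calls an initial $z$. It does not win on inputs starting with $s$, by assumption. On every other input, its final string cannot start with $z$, so it wins only if that string is $\circ$. Answers are non-empty and answers to $x$ have length at least $2$. The input must therefore be one of $\circ,z,q,b$. Hence $\sigma_0$ is undominated. ∎

### Proofs for Section 4

**Theorem 5 (restated).** *For every recursively enumerable set $E\subseteq\mathbb N$, there is an interval automaton $\mathcal A$ such that $w_k$ is winnable in $G_{\mathcal A}$ if and only if $k\in E$.*

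*Proof.* We use counter machines whose instructions increment a counter, decrement a positive counter, or test that a counter is zero. By [9], there is such a machine $M$ that reaches its halting state from the counter values $(n,0,\dots,0)$ if and only if $n\in E$. We assume that its initial and halting states differ.

Let $\Delta$ consist of the instructions of $M$ and a letter $\iota$, which counts as an increment of the first counter. For a word $u$, let $n(u)$ be its number of letters $\iota$. Let $v_i(u)$ be its number of increments of counter $i$ minus its number of decrements of counter $i$. Call $u$ *well-shaped* if it consists of a power of $\iota$ followed by a path in the control graph of $M$ from the initial to the halting state. This is a regular property.

Let $e(u)$ be the minimum of the following numbers:

- $0$;
- $-1$, if $u$ is not well-shaped;
- $v_i(u')$, for each counter $i$ and each prefix $u'$ of $u$;
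- $-v_i(u')$, for each prefix $u'$ of $u$ that ends with a zero test of counter $i$.

Then $e(u)=0$ if $u$ describes a halting computation on the input $n(u)$, and $e(u)\le-1$ otherwise.

A weighted automaton can guess one entry of this list and accumulate its value. It can also add $1$ for each $\iota$, and add a constant on its first transition. We thus obtain an interval automaton with

$$\mathrm{hi}(u)=n(u)+1+e(u),\qquad \mathrm{lo}(u)=n(u)-1 .$$

So $I(u)=\{n(u)\}$ if $u$ describes a halting computation, and $I(u)=\emptyset$ otherwise. The claim follows from Proposition 3(b) with $S=\{k\}$. ∎

**Theorem 6 (restated).** *Let $G$ be a game and $K$ a regular set of inputs. (a) If some strategy wins on $K$, then some regular strategy wins on $K$ with bounded Call depth. (b) Given $G$, $K$ and $d$, it is decidable whether some strategy wins on $K$ with Call depth at most $d$.*

*Proof.* We may assume $K\ne\emptyset$. Fix deterministic automata for $K$ and for each $L_f$, with disjoint state sets and partial transition functions, such that every state can reach an accepting state. Also fix a complete deterministic automaton for $T$.

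**Stacks and runs.** A *stack* is a non-empty sequence of states of the automata for $K$ and the $L_f$. Its *height* is its length minus one. It is *final* if all its entries are accepting. We write $\pi\xrightarrow{a}\pi'$ if $\pi'$ arises from $\pi$ by removing zero or more accepting states from the top and then applying an $a$-transition to the top entry.

A *run* on a history starts with the stack holding only the initial state for $K$. For a history symbol $a$, it makes a step $\xrightarrow{a}$. For a history symbol $\hat f$, it makes a step $\xrightarrow{f}$ and then pushes the initial state for $L_f$.

Every play on an input from $K$ gives a run on its history. The entries record how much of the input and of the nested answers has been consumed. The height after a step $\xrightarrow{a}$ is the depth of that symbol $a$. If the play ends, its last stack is final.

Conversely, consider a finite or infinite run in which each entry makes only finitely many transitions. The letters consumed by an entry that is later removed form an accepted word. The letters consumed by any other entry can be extended to an accepted word. Using these words as the input and as Romeo's answers gives a play, or the beginning of a play, with the given history. If the run is finite and its last stack is final, no extension is needed and the play ends there.

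**The knowledge arena.** Romeo's vertices are pairs $(t,\Pi)$, where $t$ is a state of the automaton for $T$ and $\Pi$ is a finite non-empty set of stacks. The start vertex consists of the initial state for $T$ and the initial stack.

From $(t,\Pi)$, Romeo picks a symbol $a$ for which

$$\Pi_a=\{\pi'\mid \pi\xrightarrow{a}\pi'\text{ for some }\pi\in\Pi\}$$

is non-empty, and moves to Juliet's vertex $(t,a,\Pi_a)$. If she reads, she moves to $(t',\Pi_a)$, where $t'$ is the $a$-successor of $t$. If she calls, she keeps $t$ and pushes the initial state for $L_a$ onto every stack of $\Pi_a$.

Paths from the start vertex correspond to histories, and the current set contains exactly the last stacks of the runs on the current history. One-pass strategies can thus be played in this arena.

The *height* of a vertex is the largest height of its stacks. There are only finitely many vertices of each height. A vertex $(t,\Pi)$ is *bad* if $t$ is rejecting and $\Pi$ contains a final stack. Let $Z_d$ be the set of vertices that are bad or have height greater than $d$.

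**Bounded depth.** A play of finite Call depth is finite, because the input and all answers are finite. By the correspondence between plays and runs, a strategy therefore wins on $K$ with Call depth at most $d$ if and only if it avoids $Z_d$ in the arena.

This is a safety game with finitely many safe vertices, which proves (b). If Juliet wins it, she has a positional winning strategy. A finite automaton can implement this strategy by tracking the current vertex, so it is regular.

To prove (a), suppose that Juliet loses the safety game for every $d$. Let $\sigma$ be any strategy. We show that $\sigma$ does not win on $K$.

**A path without repetitions.** For each $d$, Romeo has a positional attractor strategy $\tau_d$ that forces a visit to $Z_d$ from the start vertex. Along a path that follows $\tau_d$, the attractor rank strictly decreases until $Z_d$ is reached. Before then, the path can always be continued and repeats no vertex.

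There are countably many vertices, each with finitely many successors. By diagonalisation, there is an infinite set $D\subseteq\mathbb N$ such that at each of Romeo's vertices the value of $\tau_d$ (a symbol, or undefined) is the same for all sufficiently large $d\in D$. Let $\tau$ choose this value.

Play $\sigma$ against $\tau$. If the path reaches a bad vertex, then $\sigma$ loses a finite play on an input from $K$, and we are done. Otherwise, each finite prefix of the path follows $\tau_d$ and avoids $Z_d$ for all sufficiently large $d\in D$. Hence the path is infinite and repeats no vertex.

**An infinite play.** Number the steps of this path, where a step consists of a symbol chosen by Romeo and Juliet's move on it. A call at step $i$ *covers* a step $n>i$ if, in some run along the path, the entry pushed at step $i$ is still on the stack just after the symbol of step $n$ has been consumed.

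Between steps $i$ and $n$, such a run does not touch anything below that entry. This part of the run can therefore be appended to any other run that has just made the push of step $i$. We obtain three facts.

1. If $i$ covers $n$, it covers every step between $i$ and $n$.
2. If $i$ covers a call $i'$ and $i'$ covers $n$, then $i$ covers $n$.
3. The height of Juliet's vertex at step $n$ is at most the number of calls that cover $n$.

We claim that infinitely many calls cover all later steps. Suppose instead that all such calls occur at or before step $i_0$. By fact 1, every later call covers only finitely many steps.

Given $\ell>i_0$, let $n>\ell$ be the first step not covered by a call from the interval $(i_0,\ell]$. Every call in $(\ell,n)$ is covered by a call from $(i_0,\ell]$, so by fact 2 it does not cover $n$. By fact 3, Juliet's vertex at step $n$ has height at most $i_0$. Since $\ell$ was arbitrary, the path visits vertices of height at most $i_0$ infinitely often. It then repeats a vertex, a contradiction.

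So let $i_1<i_2<\cdots$ be calls that cover all later steps. Take any run up to the push of step $i_1$. For $j=1,2,\dots$, append the part of a run witnessing that $i_j$ covers $i_{j+1}$, followed by the push of step $i_{j+1}$.

In the resulting infinite run, no entry below the one pushed at step $i_j$ is touched again. Every entry therefore makes only finitely many transitions. The run thus yields an infinite play that follows $\sigma$ on an input from $K$. Hence $\sigma$ does not win on $K$. ∎

**Proof of Corollary 7.** By Theorem 6(a) with $K=\{w\}$, an input $w$ is winnable if and only if it is winnable with some finite Call depth $d$. By Theorem 6(b), we can test $d=0,1,2,\dots$ in turn. So OnePassWin is recursively enumerable.

Theorem 5, applied to an r.e.-complete set, gives a fixed finite game for which the problem is r.e.-hard. A computable bound on the required Call depth would make its set of winnable inputs decidable by Theorem 6(b). ∎

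### Proofs for Section 5

**Lemma A.1.** *Suppose that every $I(u)$ is finite and that every finite subset of $\mathbb N$ is contained in some $I(u)$. Then $G_{\mathcal A}$ has no undominated strategy.*

*Proof.* Let $\sigma$ be a strategy and $S=\{k\mid w_k\in W(\sigma)\}$. By Proposition 3(b), the set $S$ is finite, and some strategy $\sigma'$ wins on $\{w_k\mid k\in S'\}$ for a set $S'\supsetneq S$.

Play $\sigma'$ on inputs starting with $s$, and $\sigma$ on all other inputs. By Proposition 3(a), this strategy wins on a proper superset of $W(\sigma)$. ∎

**Theorem 8 (restated).** *The finite game of Example 4 has no undominated strategy.*

*Proof.* We have $I(0^n)=\{0,\dots,n-1\}$, so Lemma A.1 applies. ∎

**Theorem 9 (restated).** *It is undecidable whether a given finite game has (a) an undominated strategy, or (b) a dominant strategy, also if the strategy is required to be regular.*

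*Proof.* We reduce from the question whether a counter machine $M$ halts when started with all counters zero. Let $e$ be the function from the proof of Theorem 5.

**(a)** Take the instructions of $M$ and a separator $\#$ as the alphabet, and let $P_{\rm lo}=\emptyset$. By restarting the automaton for $e$ at each separator, we obtain an interval automaton with

$$\mathrm{hi}(u_1\#\cdots u_j\#)=\sum_{i=1}^j\big(1+e(u_i)\big).$$

We add a run of weight $0$ for each word not ending in $\#$, so that $\mathrm{hi}(u)=0$ for these words. Every $I(u)$ is finite.

If $M$ has a halting computation $u$, then $I((u\#)^j)=\{0,\dots,j-1\}$ for all $j\ge1$. By Lemma A.1, $G_{\mathcal A}$ has no undominated strategy.

If $M$ does not halt, every $I(u)$ is empty. By Proposition 3(a) and (b), no input starting with $s$ is winnable. By Proposition 3(c), $G_{\mathcal A}$ has a regular undominated strategy.

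**(b)** Let $\mathcal A$ be the automaton built from $M$ in the proof of Theorem 5. Then $M$ halts if and only if $0\in I(u)$ for some $u$. We modify $G_{\mathcal A}$ by removing $z$ and $\dagger$ and replacing the rules for $s$ with

$$s\to s\,x\,C_{\ge p}\,d_0\ \ (p\in P_{\rm lo}),\qquad s\to s\,x\,C_{\ge r}\,d_1,\qquad s\to s\,x\,C_{\ge p}\,d_2\ \ (p\in P_{\rm hi}).$$

The new target language is

$$s\Sigma^*\setminus\Big(\{s\circ d_0,\ s\,b\,d_1\}\ \cup\ s\,x\,\Sigma^*\ \cup\ \bigcup_{i\ne j}s\,U^+x\,Y_j\,d_i\,\Sigma^*\Big).$$

Only inputs starting with $s$ can be winnable. Suppose that Juliet calls $s$ and reads the $s$ at the start of Romeo's answer. She then faces the situation of Proposition 3(b) with $k=0$, with this $s$ in the role of $z$. Every answer to $s$ now ends in some $d_i$, so that analysis is independent of what follows the answer.

If $M$ halts, the regular strategy from the "if" part of Proposition 3(b), with $S=\{0\}$, therefore wins on all of $s\Sigma^*$. It is dominant.

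If $M$ does not halt, a strategy that calls the initial $s$ wins on no input. Indeed, if it keeps calling the $s$ at the start of each answer, the play is infinite. Otherwise it reads one of them, and the "only if" argument applies to the last answer. Winning would then give a word $u$ with $0\in I(u)$.

Now consider the inputs $s\,b\,d_0$ and $s\,b\,d_1$. The first is won by reading everything, and the second by calling only $b$. A strategy that wins on both must read $s$. It must then read $b$ on the first input and call $b$ on the second, after the same history. This is impossible, so there is no dominant strategy. ∎
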